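# Oscillating stretched-exponential time correlation in two-dimensional driven diffusive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state time correlation of a density mode $k$ in two-dimensional driven diffusive systems, using fluctuating hydrodynamics with a wavenumber cut-off. At weak coupling $\lambda$, we prove that the correlation changes sign repeatedly and that, outside a small set of parameters, its modulus is $\exp\{-(1+o(1))\sqrt{2T\log(1/\lambda^4T)}\}$, where $T=|k|^2t$. When the fluctuation-dissipation relation holds, this law is established for $\log(1/\lambda)\ll T\ll\lambda^{-4}$ in arbitrarily large systems. When the relation is violated, it is established over a shorter interval in finite systems. The proof controls all orders of perturbation theory together with the remainder. It also shows that two earlier predictions for this model do not hold.

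## I. INTRODUCTION

The slow relaxation of a conserved density is governed by the coupling between hydrodynamic modes. In a two-dimensional driven diffusive system this coupling is marginal, and mode coupling theory gives a diffusivity growing as $(\log t)^{2/3}$ [1]. When the fluctuation-dissipation relation (FDR) holds, this law has been proved [2–4], and Gaussian scaling limits are known [4–6]. These theorems concern $k\to0$ at times for which the correlation is still of order one. They do not describe the later relaxation of a given mode. They also require an explicit steady state, which is not available when the FDR is violated and long-range correlations appear [7].

Nakamura, Otsuki and Sasa [8] studied the time correlation without the FDR. They worked to second order in the coupling and first order in the violation, and resummed a logarithm of time. They predicted an intermediate power law, with exponent proportional to the violation, followed by a decay rate that increases as $\log t$.

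A different picture was proposed by Delacrétaz [9] for equilibrium diffusion. A mode $k$ can split into $n$ modes $k/n$, which decay together as $e^{-|k|^2t/n}$. A heuristic count of diagrams then suggests a stretched exponential, called the diffuson cascade. Simulations of a lattice gas support the stretching but not its predicted dependence on $k$, and the control of high orders was identified as the main gap in the argument [10].

In this paper we obtain that control for the model of Ref. [8]. We prove that the correlation function $C$ obeys

$$
-\log|C(k,t)|\simeq\sqrt{2T\log\frac1{\lambda^4T}},\qquad T=|k|^2t, \tag{1}
$$

in a sense made precise in Sec. IV. We also calculate the amplitude of every stage of the cascade for any violation of the FDR, and find that the signs alternate. Finally, when the FDR holds, we give bounds as $t\to\infty$ at couplings of any size.

## II. MODEL

In the dimensionless variables of Ref. [8], the density fluctuation obeys

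$$
\partial_t\phi=\nabla^2\phi-\lambda\,\partial_1\phi^2-\nabla\cdot\xi . \tag{2}
$$

The components of $\xi$ are independent white noises of intensities $2(1+\Delta)$ and $2(1-\Delta)$. We take $\lambda>0$ and $|\Delta|<1$. The FDR corresponds to $\Delta=0$.

We use a periodic square of side $L$. In place of the short-time cut-off of Ref. [8], we retain the modes $\Lambda=\{q\in(2\pi/L)\mathbb Z^2:0<|q|\le1\}$. All wavenumber sums are restricted to $\Lambda$. With $\phi=L^{-1}\sum_q\phi_qe^{iq\cdot x}$, the model is

$$
d\phi_q=(-|q|^2\phi_q+\lambda B_q)\,dt+|q|\sqrt{2S(q)}\,dW_q,\qquad
B_q=-\frac{iq_1}{L}\sum_{p+r=q}\phi_p\phi_r . \tag{3}
$$

Here the $W_q=\overline{W_{-q}}$ are standard complex Brownian motions, and

$$
S(q)=1+\Delta\,\frac{q_1^2-q_2^2}{|q|^2}. \tag{4}
$$

For $\lambda=0$, the steady state is the Gaussian measure $\mu$ with variances $S(q)$.

We fix $\kappa>0$ and consider $k\in\Lambda$ with $k_1\ge\kappa$ and $|k|\le1/2$. The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on $\kappa$ unless stated otherwise.

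The nonlinear term conserves $Y=\sum_q|\phi_q|^2$. The generator $\mathcal L$ of (3) therefore satisfies

$$
\mathcal LY^p\le pY^{p-1}\left[-8\pi^2Y/L^2+K(L^2+p)\right].
$$

Since the noise is nondegenerate, there is a unique steady state $\nu$, and

$$
\nu(|\phi_q|^{2p})\le(KpL^4)^p,\qquad p=1,2,\dots \tag{5}
$$

For $\Delta=0$ we have $\nu=\mu$ at every $\lambda$. Our object is the steady-state correlation

$$
C(k,t)=\mathbb E[\phi_{-k}(0)\phi_k(t)]. \tag{6}
$$

It is real, because (3) is invariant under $\phi(x)\to-\phi(-x)$. For $\Delta=0$ we also allow $L=\infty$. This limit is shown to exist in Appendix B.

## III. ANALYSIS

### Expansion with a remainder

We write $\mathcal L=\mathcal L_0+\lambda A$, with $A=\sum_qB_q\,\partial/\partial\phi_q$, and use the Wick calculus as in Refs. [5,11]. Let

$$
a_q=\partial/\partial\phi_q,\qquad a_q^\dagger=\phi_q-S(q)a_{-q}.
$$

By a monomial we mean $a^\dagger_{q^1}\cdots a^\dagger_{q^n}1$. It is an eigenfunction of $-\mathcal L_0$ with eigenvalue $E=\sum_i|q^i|^2$, which we call its energy. The average $\mu(F)$ is the coefficient of the constant monomial in $F$.

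Substituting $\phi_q=a_q^\dagger+S(q)a_{-q}$ gives $A=A_++A_-+A_3$, where

$$
\begin{aligned}
A_+&=-\frac iL\sum_{p,r}(p_1+r_1)\,a_p^\dagger a_r^\dagger a_{p+r},\\
A_-&=-\frac iL\sum_{p,r}[p_1S(r)+r_1S(p)]\,a_{p+r}^\dagger a_pa_r,\\
A_3&=-\frac i{3L}\sum_{p+q+r=0}[p_1S(q)S(r)+\text{cyclic}]\,a_pa_qa_r .
\end{aligned} \tag{7}
$$

For $\Delta=0$, $A_3$ vanishes, and $A$ is antisymmetric for the inner product $\langle F,G\rangle=\mu(\bar FG)$. We denote the corresponding norm by $\|\cdot\|$.

Define the polynomials

$$
F_0(t)=e^{-T}\phi_k,\qquad F_j(t)=\int_0^te^{(t-s)\mathcal L_0}AF_{j-1}(s)\,ds . \tag{8}
$$

Let $R=(-\mathcal L_0)^{-1}$ on nonconstant monomials, and let $R1=0$. Stationarity gives $\nu(\mathcal LRF)=0$, that is,

$$
\nu(F)=\mu(F)+\lambda\,\nu(ARF).
$$

We apply Itô's formula in $s$ to $\sum_{j<J}\lambda^jF_j(t-s)$ evaluated at $\phi(s)$, and then iterate this identity. The result is the exact formula

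$$
C=\sum_{j<J}\lambda^jC_j+\lambda^Jr_J, \tag{9}
$$

where

$$
C_j=\sum_{a+b=j}\mu\big((AR)^a[\phi_{-k}F_b(t)]\big), \tag{10}
$$

$$
r_J=\sum_{b<J}\nu\big((AR)^{J-b}[\phi_{-k}F_b(t)]\big)
+\int_0^t\mathbb E\big[\phi_{-k}(0)\,(AF_{J-1}(t-s))(\phi(s))\big]\,ds . \tag{11}
$$

Each $A$ changes the degree by an odd number, so $C_j=0$ for odd $j$. By (7), $C_j$ is a polynomial in $\Delta$ of degree at most $2j+1$.

We use three estimates, derived in Appendices A–C. In them, $J\ge2$ and $j<J$. First, for every $\Delta$ and $1\le t\le L^2$,

$$
|C_j|\le2(JL)^{Kj}e^{-T/(1+j/2)},\qquad |r_J|\le(JL)^{KJ}. \tag{12}
$$

Second, for $\Delta=0$, every $L$ and $0<\eta\le1$,

$$
\begin{gathered}
\|F_j\|\le(KJ)^{j/2},\qquad |r_J|\le\sqrt{(J+1)t}\,(KJ)^{J/2},\\
|C_j|\le(KJ/\eta^2)^{j/2}\,e^{-(1-\eta)T/(1+j/2)} .
\end{gathered} \tag{13}
$$

Third, for $\Delta=0$, $L\ge\sqrt t$ and $2\le n\le c\sqrt t$,

$$
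\|F_{n-1}(t/2)\|^2\ge(cn^3/t)^{n-1}e^{-T/n}. \tag{14}
$$

### Upper bound

We set

$$
g=\log\frac1{\lambda^2\sqrt T},\qquad n=\big\lceil\sqrt{T/g}\,\big\rceil,\qquad \Phi=2\sqrt{Tg}. \tag{15}
$$

Thus $\Phi$ is the right-hand side of (1). We assume $g\ge3$ and $L\ge\sqrt t$, and consider two cases:

- **(a)** $\Delta=0$, with $\delta=(\log g)/g+1/n$;
- **(b)** any $\Delta$, with $\delta=(\log L)/g+1/n$.

We suppose that $\delta$ is smaller than a sufficiently small constant. In case (b) we have $L^2\ge t\ge g$, so the $\delta$ of case (a) is at most twice that of case (b).

Choose $J=6n$, $\eta=1/g$ and $x=e^{-(1-K\delta)g}$. Note that $\lambda^2n\le2e^{-g}$, $t\le n^2g/\kappa^2$ and $J\le KL$. We use (13) in case (a) and (12) in case (b), and obtain

$$
\lambda^{2m}|C_{2m}|\le2x^me^{-(1-\eta)T/(m+1)}\quad(2m<J),\qquad
\lambda^J|r_J|\le x^{3n}. \tag{16}
$$

These bounds remain valid if $\lambda$ is lowered with $x$ held fixed.

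Since $ng\ge\Phi/2$, the remainder is at most $e^{-4\Phi/3}$. For the sum in (9), we use

$$
(m+1)\log\frac1x+\frac{(1-\eta)T}{m+1}\ge2\sqrt{(1-\eta)T\log\frac1x}.
$$

The remaining prefactor is $2J/x\le e^{K\delta\Phi}$. Hence

$$
|C|\le e^{-(1-K\delta)\Phi}. \tag{17}
$$

### Lower bound

The terms of (9) have different signs, and cancellations must be controlled. We use the fact that, for $\Delta=0$, the correlation becomes a squared norm at imaginary coupling.

We need two classical facts about a polynomial $P$ of degree at most $d$, on $I=[-1,1]$ or $I=[1/2,1]$ [12].

1. Every coefficient of $P$ is bounded by $K^d\max_I|P|$ (Bernstein).
2. The subset of $I$ on which $|P|<(\theta/4)^d\max_I|P|$ has measure at most $\theta|I|$ (Remez).

The first fact extends to vector-valued polynomials by taking scalar products.

First let $\Delta=0$. The semigroup property and $A^*=-A$ give

$$
C_j(t)=\sum_{a+b=j}(-1)^a\langle F_a(t/2),F_b(t/2)\rangle .
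$$

For real $|y|\le1$, put $V(y)=\sum_{j<J}(iy\lambda)^jF_j(t/2)$. By (13), $\lambda^j\|F_j\|\le x^{j/2}$, and therefore

$$
\|V(y)\|^2=\sum_{j<J}(iy\lambda)^jC_j(t)+O(J^2x^{3n}). \tag{18}
$$

Fact 1 and (14) give

$$
\max_{|y|\le1}\|V(y)\|^2\ge K^{-J}(c\lambda^2n^3/t)^{n-1}e^{-T/n}\ge e^{-(1+K\delta)\Phi}.
$$

In the last step we used $\lambda^2n^3/t\ge\kappa^2g^{-3/2}e^{-g}$, together with $T/n\le\Phi/2$ and $(n-1)g\le\Phi/2$. The error in (18) is negligible in comparison. Thus

$$
\max_{j<J}\lambda^j\,|C_j|\ge e^{-(1+K\delta)\Phi}\qquad(\Delta=0). \tag{19}
$$

For $L=\infty$, both (16) and (19) follow by taking limits.

In case (b), we apply fact 2 with $\theta=1/g$ to the maximizing $C_j$, viewed as a polynomial in $\Delta$. This costs a factor $(4g)^{2J}\le e^{K\delta\Phi}$. Hence (19) holds, with a larger $K$, for all $\Delta$ outside a set of relative measure $1/g$.

Finally, we apply facts 1 and 2 to $\sum_{j<J}(y\lambda)^jC_j$ on $1/2\le y\le1$. This costs another factor $(Kg)^J$. The remainder in (16) is again negligible, and we obtain

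$$
|C|\ge e^{-(1+K\delta)\Phi} \tag{20}
$$

at every coupling in $[\lambda/2,\lambda]$ outside a set of relative measure $1/g$.

### Amplitudes

Now let $n$ be any fixed positive integer, and fix $\Delta$. In Appendix D we show that

$$
C_{2(n-1)}=(1+o(1))\,S(k)\,(n-1)!\left[-\frac{n^2k_1^2S(k)}{4\pi|k|^4t}\right]^{n-1}e^{-T/n} \tag{21}
$$

when $t\to\infty$, $L^2/t\to\infty$ and $\log L=o(t)$.

Suppose that $\lambda\to0$, $L=\lambda^{-o(1)}$ and $T/\log\lambda^{-2}\to s>0$. By (12), the term of order $2(m-1)$ in (9) is at most $(\lambda^2)^{m-1+s/m-o(1)}$. The remainder is at most $\lambda^{J-o(1)}$ for any fixed $J$. For $n(n-1)<s<n(n+1)$, the exponent $m-1+s/m$ has a strict minimum at $m=n$. The term (21) then dominates the exact correlation function.

### Arbitrary coupling

Let $\Delta=0$ and fix any $\lambda$. In Appendix B we show that, uniformly in $L$,

$$
|C(k,t)|\le2e^{-ct^{1/3}},\qquad t\ge1, \tag{22}
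$$

where $c$ also depends on $\lambda$.

To obtain a bound in the other direction, take $L=\infty$ and display the coupling as a third argument of $C$. Let $\Pi_M$ be the projection on degrees at most $M$. For $\operatorname{Re}z>0$, the functions

$$
\big\langle\phi_k,\exp[t(z\mathcal L_0+\Pi_MA\Pi_M)]\phi_k\big\rangle
$$

are analytic and have modulus at most one, because the operator in the exponent is dissipative. By Appendix B, they converge for real $z$ to $C(k,zt;1/z)$ as $L,M\to\infty$. Vitali's theorem shows that this limit extends to an analytic function $f_t(z)$ with $|f_t|\le1$.

Put $u=-\log|f_t|$. For $I=[a,b]\subset(0,\infty)$ and real $z\ge2b$, we claim that

$$
\int_Iu(y)\,dy\le K_I\,z\,u(z), \tag{23}
$$

where $K_I$ depends only on $I$.

To see this, use the Blaschke factorization [13]. It writes $u$ as a nonnegative harmonic function $h$ plus a sum, over the zeros $w$ of $f_t$, of

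$$
G(y,w)=\log\left|\frac{y+\bar w}{y-w}\right|.
$$

Harnack's inequality gives $h(y)\le(z/y)h(z)$. The function $w\mapsto\int_IG(y,w)\,dy$ is bounded and harmonic off $I$, and it vanishes on the imaginary axis and at infinity. Since $G(z,w)\ge2a/z$ for $w\in I$, the maximum principle bounds this function by $K_IzG(z,w)$. Summing over the zeros proves (23).

We now use (20) with $g$ equal to a large constant and $\lambda\to0$, so that $T$ is of order $\lambda^{-4}$. This gives sequences $z_i\to\infty$ and $t_i\asymp z_i^3$ for which $-\log|f_{t_i}(z_i)|\le Kz_i^2$. By (23),

$$
\int_I-\log|f_{t_i}(y)|\,dy\le K_I\,t_i .
$$

Fatou's lemma then gives, for almost every $\lambda>0$,

$$
\limsup_{t\to\infty}\frac1t\log|C(k,t;\lambda)|>-\infty . \tag{24}
$$

## IV. RESULTS AND REMARKS

We have proved the following three statements for the model (3), with $k_1\ge\kappa$ and $|k|\le1/2$.

**Result 1 (stretched exponential).** *Define $g$, $n$ and $\Phi$ by (15), and $\delta$ as in case (a) or (b). There are constants $K$ and $\delta_0$ such that, if $g\ge3$, $L\ge\sqrt t$ and $\delta\le\delta_0$, then*

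$$
(1-K\delta)\,\Phi\le-\log|C(k,t)|\le(1+K\delta)\,\Phi . \tag{25}
$$

*The left inequality holds at every coupling in $[\lambda/2,\lambda]$, and in case (b) for every $\Delta$. The right inequality holds outside a set of couplings of relative measure $1/g$. In case (b), it does so for each $\Delta$ outside a set of relative measure $1/g$.*

When the FDR holds, $\delta\to0$ throughout $\log(1/\lambda)\ll T\ll\lambda^{-4}$, and $L=\infty$ is allowed. When the FDR is violated, (25) applies for $T\gg\log(1/\lambda)$ and $\sqrt t\le L\le\lambda^{-a}$, with a small constant $a>0$. In that case $\delta\to0$ if $L=\lambda^{-o(1)}$.

**Result 2 (amplitudes and signs).** *Fix $|\Delta|<1$ and $n\ge1$. Let $\lambda\to0$ with $L=\lambda^{-o(1)}$, $L^2/t\to\infty$ and $T/\log\lambda^{-2}\to s$, where $n(n-1)<s<n(n+1)$. Then*

$$
C(k,t)=(1+o(1))\,S(k)\,(n-1)!\left[-\frac{n^2\lambda^2k_1^2S(k)}{4\pi|k|^4t}\right]^{n-1}e^{-|k|^2t/n}. \tag{26}
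$$

*In particular, for each $n$, $C$ changes sign at a time $T=(n(n+1)+o(1))\log\lambda^{-2}$.*

**Result 3 (any coupling).** *Let $\Delta=0$. For every $\lambda$, the bound (22) holds uniformly in $L$. For $L=\infty$, each $k$ and almost every $\lambda$, (24) holds, so the decay is not faster than exponential.*

The zeros in Result 2 show why an exceptional set is needed in Result 1. Oscillations are known in one dimension from the mode coupling equation [14]. Here they are derived for the two-dimensional model itself.

At leading order, the violation of the FDR enters (26) only through $S(k)$. The reason is that the dominant modes are all parallel to $k$, and the noise acts on such modes as if it had a single temperature. The powers of $t$ do not depend on $\Delta$.

We now compare with the two predictions of Ref. [8]. The first concerns long times, where $-t^{-1}\log C$ was predicted to equal $|k|^2$ plus a positive multiple of $\lambda^2k_1^2\log t$, also for $\Delta=0$. Result 1 gives instead a rate $\Phi/t\ll|k|^2$, and Result 2 shows that $C$ does not remain positive. Result 3 excludes an unbounded rate at almost every fixed coupling when $\Delta=0$. The $n=2$ term of (26) is already contained in the second-order calculation of Ref. [8], in the part that was set aside as non-singular.

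The second prediction is the intermediate power law $C\propto t^{-c_0(k)\Delta\lambda^2}$, with

$$
c_0(k)=\frac{k_1^2(k_1^2-3k_2^2)}{8\pi|k|^4}.
$$

It requires $C_2(t)-C_2(t')$ to approach $-S(k)c_0(k)\Delta\log(t/t')$ as $k\to0$ in a fixed direction. In Appendix E we show instead that

$$
|C_2(t)-C_2(0)|\le K|k|^2t\log(1/|k|), \tag{27}
$$

with $K$ independent of $k$, $L$ and $\Delta$. The power law is therefore absent at the order at which it was derived. There is no conflict between our results and the $(\log t)^{2/3}$ law [1,4], which concerns the limit $k\to0$.

Two questions remain open. For $\Delta\ne0$, we have not removed the upper restriction on $L$, which comes from the crude moment bound (5). For $T\gg\lambda^{-4}$, the bounds (22) and (24) do not determine the form of the decay.

## APPENDIX A: DERIVATION OF (12)

We measure a polynomial by the sum of the moduli of its coefficients in the monomial basis. On degrees at most $J+2$, the operator $A$ has norm at most $KJ^3L$, by (7) and $|\Lambda|\le KL^2$. The operator $R$ has norm at most $L^2$, and multiplication by $\phi_{-k}$ has norm at most $KJ$.

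A monomial of degree $d$ is the average of $\prod_i(\phi_{q^i}+i\phi'_{q^i})$ over an independent field $\phi'$ with law $\mu$. By (5) and Hölder's inequality, its $L^2(\nu)$ norm is at most $(KdL^4)^{d/2}$. Inserting these bounds and $t\le L^2$ in (11) gives the estimate of $r_J$.

Next, we expand (10) into chains of monomials with labelled factors. A chain starts at $\phi_k$ and takes $b$ steps, each given by one term of (7). It is then multiplied by $\phi_{-k}$, and takes $a$ further steps to end at $1$.

Let $E_0,\dots,E_b$ be the energies before the multiplication. The time dependence of the chain is the convolution of the functions $e^{-E_it}$, which is at most $t^be^{-t\min_iE_i}$. It remains to show that $E_i\ge|k|^2/(1+j/2)$.

Call a factor $q$ *forward* if $q\cdot k>0$. Suppose that the monomial after step $i\le b$ has $f$ forward factors and $o$ other factors. Its total wavenumber is $k$, so the Cauchy–Schwarz inequality gives

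$$
E_i\ge|k|^2/f. \tag{A1}
$$

Each step raises the degree by at most one. Hence

$$
i\ge f+o-1. \tag{A2}
$$

Now consider the difference between the numbers of forward and other factors. A splitting or a merger changes it by $\pm1$. A triple removed by $A_3$ has zero sum and thus at most two forward factors, so this step lowers the difference by at most one. Multiplication by $\phi_{-k}$ lowers it by one. Since the difference is zero at the end of the chain,

$$
j-i\ge f-o-1.
$$

Adding this to (A2) gives $f\le1+j/2$. Together with (A1), this proves (12).

## APPENDIX B: DERIVATION OF (13) AND (22)

Here $\Delta=0$, and all polynomials have total wavenumber $k$. Let $\|F\|_1^2=\sum_q|q|^2\|a_qF\|^2$. On degrees at most $n$,

$$
\frac{|k|^2}{n}\|F\|^2\le\|F\|_1^2\le n\|F\|^2. \tag{B1}
$$

We first show that, for $F$ of degree $n$ and $G$ of degree $n+1$,

$$
|\langle G,A_+F\rangle|\le\beta_n\|F\|_1\|G\|_1,\qquad\beta_n=K\sqrt n . \tag{B2}
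$$

Bounds of this type appear in Refs. [5,11]. For (24) it is important that $\beta_n$ contains no factor $\sqrt{\log n}$.

By the Cauchy–Schwarz inequality in $q$, it suffices to prove

$$
X:=\sum_q\Big\|\frac1L\sum_{p+r=q}a_pa_rG\Big\|^2\le Kn\|G\|_1^2 .
$$

Let $\rho_l=2^l|k|/(n+1)$. Divide $\Lambda$ into the shell $\Sigma_0=\{|r|\le\rho_0\}$ and the shells $\Sigma_l=\{\rho_{l-1}<|r|\le\rho_l\}$. At most $Kn$ shells are nonempty, and $\Sigma_l$ has at most $KL^2\rho_l^2$ points. Let $N_l=\sum_{r\in\Sigma_l}a_r^\dagger a_r$.

We take components in the orthonormal basis of normalized monomials of degree $n-1$. By symmetry, we may restrict the sum to $|r|\le|p|$ at the cost of a factor two. For each component, we apply the Cauchy–Schwarz inequality in $r$ with weight $\rho_l^2/(N_l+1)$ for $r\in\Sigma_l$. The sum of the inverse weights is at most $KL^2\sum_l(N_l+1)\le KL^2n$. Thus

$$
X\le Kn\sum_p\ \sum_{l=0\text{ or }\rho_l<2|p|}\rho_l^2\sum_{r\in\Sigma_l}\big\|(N_l+1)^{-1/2}a_ra_pG\big\|^2 .
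$$

The operator $\sum_{r\in\Sigma_l}a_r^\dagger(N_l+1)^{-1}a_r$ is the projection on $N_l\ge1$. The innermost sum is therefore at most $\|a_pG\|^2$. Summing over $l$ gives

$$
X\le Kn\left[\|G\|_1^2+\rho_0^2(n+1)\|G\|^2\right].
$$

Now (B1) gives the required bound on $X$, and (B2) follows.

Since $A_-=-A_+^*$, we obtain $|\langle G,AF\rangle|\le\beta\|F\|_1\|G\|_1$ for $F$ of degree at most $J$, where $\beta=2\beta_J$.

For $\Delta=0$, (10) reduces to $C_{2m}=\langle\phi_k,F_{2m}\rangle$. Only degrees at most $m+1$ contribute, so we may replace $A$ by $\Pi_{m+1}A\Pi_{m+1}$ in (8). Put $\gamma=(1-\eta)|k|^2/(m+1)$ and $U_j=e^{\gamma t}F_j$. By (B1),

$$
\frac d{dt}\|U_j\|^2\le-2\eta\|U_j\|_1^2+2\beta\|U_j\|_1\|U_{j-1}\|_1
\le-\eta\|U_j\|_1^2+\frac{\beta^2}\eta\|U_{j-1}\|_1^2 .
$$

Induction on $j$ yields

$$
\|U_j(t)\|^2+\eta\int_0^t\|U_j\|_1^2\,ds\le(\beta/\eta)^{2j}.
$$

This proves the bound on $C_j$. With $\gamma=0$, $\eta=1$ and no projection, the same argument proves the bound on $F_j$.

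In (11), the first sum vanishes because $\nu=\mu$ and $\mu(AF)=0$. Also, (B1) gives $\|AF_{J-1}\|\le\beta\sqrt{J+1}\,\|F_{J-1}\|_1$. The Cauchy–Schwarz inequality in time then gives the bound on $r_J$. This completes (13).

To derive (22), let $F^M(t)=\exp[t(\mathcal L_0+\lambda\Pi_MA\Pi_M)]\phi_k$, and define

$$
\epsilon_n=\min\{1,(4\lambda\beta_n)^{-1}\},\qquad W(n)=\sum_{l<n}\epsilon_l .
$$

Then $W(n)\ge c\sqrt n$ for $n\ge2$, with $c$ depending on $\lambda$. Let $G$ have components $G_n=e^{W(n)}F^M_n$, where $n$ is the degree. By (B2),

$$
\frac12\frac d{dt}\|G\|^2\le-\|G\|_1^2+\sum_n2\lambda\beta_n\sinh(\epsilon_n)\,\|G_n\|_1\|G_{n+1}\|_1\le0 .
$$

Hence $\|(1-\Pi_{n-1})F^M\|\le e^{-W(n)}$. Using (B1), we find

$$
\frac d{dt}\|F^M\|^2=-2\|F^M\|_1^2\le-\frac{2|k|^2}n\left(\|F^M\|^2-e^{-2W(n)}\right),
$$

and so $\|F^M(t)\|\le e^{-T/n}+e^{-W(n)}$.

Itô's formula, applied to $F^M(t-s)$, gives

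$$
|C-\langle\phi_k,F^M(t)\rangle|\le K\lambda tM^{3/2}e^{-W(M)}.
$$

This tends to zero as $M\to\infty$, uniformly in $L$. Choosing $n=\lceil t^{2/3}\rceil+1$ proves (22).

Finally, $\|\Pi_MA\Pi_M\|\le KM^{3/2}$, so the power series of $\langle\phi_k,F^M\rangle$ in $\lambda$ converges uniformly in $L$. Its coefficients, like the $C_j$, are finite sums of Riemann sums of bounded, almost everywhere continuous functions on bounded domains. They converge when $L\to\infty$ and $k$ converges. Hence $C$ also converges.

## APPENDIX C: DERIVATION OF (14)

The part of $F_{n-1}(s)$ of degree $n$ involves only $A_+$. We write it as

$$
(iL)^{1-n}\sum_{q^1+\dots+q^n=k}h_n(q;s)\,a^\dagger_{q^1}\cdots a^\dagger_{q^n}1,
$$

with $h_n$ symmetric. The operator $A_+$ acts on Wick monomials as $A$ acts on ordinary products. The $h_n$ are therefore the kernels of the expansion of the noiseless equation in its initial data. That is, $h_1=e^{-|q|^2s}$ and

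$$
h_j(q;s)=Q_1\int_0^se^{-|Q|^2(s-s')}\sum_{a=1}^{j-1}\operatorname{Sym}[h_ah_{j-a}](s')\,ds', \tag{C1}
$$

provided that $Q=\sum_iq^i$ lies in $\Lambda$. Here $\operatorname{Sym}$ averages over permutations of the arguments.

We restrict attention to tuples with $|q^i-k/n|\le30/\sqrt t$. Since $n\le c\sqrt t$, every sum $Q$ of $j$ entries satisfies $Q_1\ge\kappa j/(2n)$ and $|Q|\le j/n$. The cut-off is then inactive, and all terms in (C1) are positive.

With $E=\sum_{i\le j}|q^i|^2$, we claim that

$$
h_j(q;s)\ge j\,(\kappa n/40)^{j-1}e^{-Es}\qquad\text{for }s\ge s_j:=n^2(1-1/j). \tag{C2}
$$

This is clear for $j=1$. For the induction step, keep only $a=\lfloor j/2\rfloor$ and $s-s'\le n^2/(3j^2)$ in (C1). Then $s'\ge s_{\lceil j/2\rceil}$ and $|Q|^2(s-s')\le1/3$. Since $\lfloor j/2\rfloor\lceil j/2\rceil\ge2j^2/9$, we obtain

$$
h_j\ge\frac{\kappa j}{2n}\,\frac{n^2}{3j^2}\,e^{-1/3}\,\frac{2j^2}9\left(\frac{\kappa n}{40}\right)^{j-2}e^{-Es}.
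$$

This implies (C2), because $27e^{1/3}<40$. Note also that $s_n\le t/2$.

To count the tuples, divide the integer components of $Lk/2\pi$ as evenly as possible among $n$ entries. This gives one tuple with all entries within $9/L$ of $k/n$. Add $b^i-b^{i-1}$ to its $i$th entry, where $b^0=b^n=0$ and the other $b^i$ are arbitrary lattice vectors of length at most $10/\sqrt t$. Since $L\ge\sqrt t$, this produces at least $(cL^2/t)^{n-1}$ distinct admissible tuples.

Each of them has energy $E\le|k|^2/n+Kn/t$. Consequently,

$$
\|F_{n-1}(t/2)\|^2\ge n!\,L^{-2(n-1)}\sum_q|h_n(q;t/2)|^2
\ge n!\,(cn^2/t)^{n-1}e^{-T/n-Kn},
$$

which implies (14).

## APPENDIX D: DERIVATION OF (21)

The case $n=1$ is exact. Fix $n\ge2$, let $j=2(n-1)$, and choose a small $\epsilon>0$. Constants in this appendix may depend on $n$.

By Appendix A, the chains with all $E_i\ge|k|^2/n+\epsilon$ contribute at most $L^Ke^{-T/n-\epsilon t}$. This is negligible, because $\log L=o(t)$.

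Consider a chain with some $E_i<|k|^2/n+\epsilon$. By (A1) and the bound $f\le1+j/2$, that monomial has exactly $n$ forward factors $q^1,\dots,q^n$. Moreover,

$$
\sum_{l=1}^n|q^l-k/n|^2+\sum_{\text{others}}|q|^2\le E_i-|k|^2/n<\epsilon .
$$

The remaining $j-i$ steps form a graph with trivalent vertices. Its legs are the factors of this monomial and the leg $-k$. The wavenumbers of the legs sum to zero in each connected component. For small $\epsilon$, all $n$ forward legs must therefore belong to the component that contains $-k$.

A connected trivalent graph with at least $n+1$ legs has at least $n-1$ vertices. On the other hand, (A2) gives $j-i\le n-1-o$. It follows that $o=0$ and $i=n-1$, and that both halves of the chain are trees. Up to finitely many choices, the chain is thus determined by $q=(q^1,\dots,q^n)$.

At $q^*=(k/n,\dots,k/n)$, every line carries a nonzero integer multiple of $k/n$ of modulus at most $|k|$. The vertex weights and the factors from $R$ are therefore continuous near $q^*$.

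At this point, every other energy $E_{i'}$ with $i'\le b$ exceeds $|k|^2/n$ strictly. Indeed, equality would require $n$ factors equal to $k/n$, which we have just seen forces $i'=n-1$. Near $q^*$, the time convolution is thus

$$
e^{-E_it}\Big[\prod_{i'\ne i}(E_{i'}-E_i)^{-1}+O(e^{-ct})\Big].
$$

Summing over the chains gives $L^{-2(n-1)}\sum_qe^{-E(q)t}[w(q)+O(e^{-ct})]$, with $w$ continuous at $q^*$. Since $L^2/t\to\infty$, the Gaussian sum is asymptotic to the corresponding integral, and

$$
C_{2(n-1)}=[w(q^*)+o(1)]\,\frac{e^{-T/n}}{n\,(4\pi t)^{n-1}} . \tag{D1}
$$

It remains to calculate $w(q^*)$. At $q^*$, every line has $S=S(k)$, so all weights of $A_3$ vanish. This also removes the terms of (10) with $a\ge1$, since their last step must be $A_3$.

The surviving chains consist of $n-1$ splittings followed by $n-1$ mergers. The weight of a merger is $-S(k)$ times the complex conjugate of the weight of the reverse splitting, and the energy denominators agree. The final pairing with $\phi_{-k}$ supplies one more factor $S(k)$. Hence

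$$
w(q^*)=(-1)^{n-1}S(k)^n\,n!\,H_n^2,
$$

where $H_l=\lim_{s\to\infty}e^{l|p|^2s}h_l(p,\dots,p;s)$ and $p=k/n$.

As for threshold amplitudes in field theory [15], these numbers are determined by the noiseless equation. From (C1),

$$
(l^2-l)|p|^2H_l=lp_1\sum_{a=1}^{l-1}H_aH_{l-a},\qquad H_1=1 .
$$

The solution is $H_l=(p_1/|p|^2)^{l-1}$, so $H_n=(nk_1/|k|^2)^{n-1}$. Substitution in (D1) gives (21).

## APPENDIX E: DERIVATION OF (27)

For $p+r=k$, define

$$
E=|p|^2+|r|^2,\qquad v=p_1S(r)+r_1S(p),\qquad w=k_1S(p)S(r)-S(k)v,
$$

and let $h(t)=\int_0^te^{-E(t-s)-|k|^2s}\,ds$. The three terms of (10) with $j=2$ give

$$
C_2(0)=\frac{2k_1}{|k|^2L^2}\sum_{p+r=k}\frac w{E+|k|^2},
$$

$$
C_2(t)=e^{-T}C_2(0)+\frac{2k_1}{L^2}\sum_{p+r=k}\left[\frac{w\,h(t)}{E+|k|^2}-S(k)\,v\int_0^te^{-|k|^2(t-s)}h(s)\,ds\right].
$$

The function $S$ is even and depends smoothly on direction only. Therefore $|S(p)-S(r)|\le K|k|/|r|$. Writing $v=k_1S(r)+r_1[S(p)-S(r)]$, we obtain $|v|+|w|\le K|k|$.

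Furthermore, $0\le h\le\min(t,1/E)$. Since $E\ge\max(|p|^2,|k|^2/2)$, we also have $L^{-2}\sum E^{-1}\le K\log(1/|k|)$. None of these constants depends on $\kappa$.

It follows that $|C_2(0)|\le K\log(1/|k|)$, and that the second term in $C_2(t)$ is at most $K|k|^2t\log(1/|k|)$. Together with $1-e^{-T}\le T$, this proves (27).
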